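\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}

\renewcommand{\L}{\mathbb L}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathscr O}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\sA}{\mathsf A}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\Var}{\mathrm{Var}}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Flag}{Flag}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Sym}{Sym}
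\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{On the motive of the Quot scheme of points on a threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a locally free sheaf of rank $r$ on a smooth threefold $X$. We determine the motive of $\Quot_X(E,n)$ modulo $(\L-1)^2$, for all $r$ and $n$. This motive is a polynomial in $u=\L^r$, and we also compute its derivative at $u=1$ exactly. As a consequence we obtain a closed formula, in the Grothendieck ring of stacks, for Joyce's unweighted invariants of zero-dimensional sheaves on $X$. The proofs rest on a wall-crossing, indexed by Farey fractions, which leads from the virtual motive of the Quot scheme to its ordinary motive.
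\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a smooth quasi-projective complex variety $X$ of dimension $d$ and a locally free sheaf $E$ of rank $r$ on it. Write $\Quot_X(E,n)$ for the scheme of length $n$ quotients of $E$. Extending the case $r=1$ treated in \cite{GLM2}, Ricolfi \cite{Ric} proved that
\begin{equation}\label{eq:Ricolfi}
\mathsf Z_E(t):=\sum_{n\geq 0}\,[\Quot_X(E,n)]\,t^n=\Exp\Bigl([X]\sum_{n>0}\Omega_{r,n}t^n\Bigr)
\end{equation}
for classes $\Omega_{r,n}\in K_0(\Var_\C)$ depending only on $r$, $n$ and $d$. The problem is to find these classes. On a curve, $\Omega_{r,1}=[\P^{r-1}]$ and the others vanish \cite{BFP,Ric}. On a surface, $\Omega_{r,n}=[\P^{r-1}]\L^{r(n-1)}$ with $\L=[\A^1]$, by G\"ottsche \cite{Got} for $r=1$ and by Mozgovoy \cite{Moz} in general.

For threefolds the problem is posed in \cite{Moz} and described as out of reach in \cite{FR,GMMR}. Already $\Hilb^n(\A^3)$ is reducible for large $n$ \cite{Iar}. The classes have been computed for $n\leq 8$ when $r=1$, and for $n\leq 4$ in any rank \cite{GMMR}. To our knowledge, the only part of $\Omega_{r,n}$ that has been computed for all $n$ is the one seen by torus localisation and MacMahon's formula, namely $\Omega_{r,n}\equiv rn$ modulo $\L-1$. Closed formulas exist for the \emph{virtual} motives of Donaldson--Thomas theory \cite{BBS,RicVir,CRR}, but these are different classes.

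In this paper we relate the two theories, and use the relation to compute with the ordinary motives. From now on $d=3$. We work in the Grothendieck ring of stacks $\cK$, and in its subring $\cM$ generated by the classes of varieties and by $\L^{-1}$.

Regard a plane partition $\pi$ as a finite order ideal in $\N^3$, where $0\in\N$, and put $\hgt(\pi)=\sum_{(i,j,l)\in\pi}l$. Define integers $g_n$ and $h_n$ by
\begin{equation}\label{eq:gh}
g_n=\sum_{a=1}^{n-1}\gcd(a,n),\qquad\qquad
\sum_{n>0}h_n\,\frac{t^n}{1-t^n}=\frac{\sum_\pi \hgt(\pi)\,t^{|\pi|}}{\sum_\pi t^{|\pi|}}.
\end{equation}
The following result, proved in Section \ref{sec:L}, gives the term that comes after MacMahon's.

\begin{thm}\label{thm1}
For all $r,n>0$, the congruence
\[
\Omega_{r,n}\equiv rn+(\L-1)\left(\binom{rn}{2}+r\,g_n+r^2h_n\right)\pmod{(\L-1)^2}
\]
holds in $\cM$.
\end{thm}

Together with \eqref{eq:Ricolfi} and Lemma \ref{lem:Exp}, this determines $[\Quot_X(E,n)]$, and in particular $[\Hilb^nX]$, modulo $(\L-1)^2$ for every smooth threefold. It is asked in \cite{GMMR} when the motive of a punctual Hilbert scheme is a polynomial in $\L$. Theorem \ref{thm1} shows that in dimension three it always is one up to a multiple of $(\L-1)^2$.

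The second result, proved in Section \ref{sec:u}, is exact in $\L$. For each $n$ there is a unique polynomial $\Omega_n(u)\in\cK[u]$ such that $\Omega_{r,n}=\Omega_n(\L^r)$ for all $r$. Set
\[
\omega_n(q)=\sum_{a=1}^{n}q^{\gcd(a,n)-1}=\sum_{e\mid n}\varphi(n/e)\,q^{e-1},
\]
where $\varphi$ is Euler's function.

\begin{thm}\label{thm2}
For all $n>0$, the congruence
\[
\Omega_n(u)\equiv \frac{u-1}{\L-1}\;\omega_n(\L)\pmod{(u-1)^2}
\]
holds in $\cK[u]$.
\end{thm}

This amounts to an identity of Feit--Fine type for commuting \emph{triples} of matrices of any size (Corollary \ref{cor:triples}). It also evaluates the logarithm of the stack of zero-dimensional sheaves in Joyce's Hall algebra \cite{Joy}. Let $\Flag_{n_1,\dots,n_k}(X)$ be the stack of chains $0=F_0\subset F_1\subset\dots\subset F_k$ of zero-dimensional sheaves on $X$ with $F_i/F_{i-1}$ of length $n_i$, and let
\[
\mathsf J_n(X)=\sum_{k>0}\frac{(-1)^{k-1}}{k}\sum_{\substack{n_1+\dots+n_k=n\\ n_i>0}}[\Flag_{n_1,\dots,n_k}(X)]\ \in\ \cK\otimes\Q .
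\]
No Behrend function or vanishing cycle enters this definition. In Section \ref{sec:Joyce} we prove the following formula, in which $\psi_m$ is the $m$-th Adams operation.

\begin{thm}\label{thm3}
For every smooth quasi-projective threefold $X$ and every $n>0$,
\[
\mathsf J_n(X)=\frac1n\sum_{m\mid n}\psi_m([X])\,\frac{\omega_{n/m}(\L^m)}{\L^m-1}.
\]
\end{thm}

Taking the Euler characteristic of $(\L-1)\mathsf J_n(X)$, one recovers the known multiple cover formula $\chi(X)\sum_{m\mid n}m^{-2}$.

All three theorems come from one construction (Section \ref{sec:wall}). We define a motivic series $\sA_c(t)$ for each rational $c\geq0$, using the potential $\tr x[y,z]$ on matrices of Puiseux series. Up to normalisation, $\sA_0$ is the series of virtual motives of the Quot schemes of $\A^3$, and $\sA_1$ is the series of their ordinary motives. We prove two exact formulas for the change of $\sA_c$ with $c$. One of them involves an auxiliary weight that we control only to first order. For this reason we do not obtain the full classes $\Omega_{r,n}$, nor decide whether they are polynomials in $\L$; see Section \ref{sec:open}.

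Varieties are quasi-projective over $\C$, and may be reducible.

\section{Motivic preliminaries}

\subsection{Rings of motives and the exponential}
The Grothendieck ring of stacks is
\[
\cK=K_0(\Var_\C)\bigl[\L^{-1},(\L^i-1)^{-1}:i>0\bigr].
\]
Constructible sets have classes in it, and these are preserved by bijective morphisms. Symmetric powers define a homomorphism $\sigma_t=\sum_m\sigma^mt^m$ from $(\cK,+)$ to $1+t\cK[[t]]$, with $\sigma^m[Y]=[\Sym^mY]$ for a variety $Y$ and $\sigma_t(\L a)=\sigma_{\L t}(a)$; see \cite[\S2]{Eke}. The subring $\cM$ is stable under the $\sigma^m$. We extend them to $\cK[u^{\pm1}]$ by $\sigma_t(u^ia)=\sigma_{u^it}(a)$, so that they commute with the substitutions $u=\L^r$. Since $\L^r-\L^{r'}$ is a unit for $r\neq r'$, an element of $\cK[u^{\pm1}]$ is determined by its values at $u=\L^r$, $r>0$.

Over any of these rings, put $\Exp(\sum_{n>0}a_nt^n)=\prod_n\sigma_{t^n}(a_n)$, let $\Log$ be the inverse of $\Exp$, and put $A^b=\Exp(b\Log A)$. This is the power structure of \cite{GLM1}. The same definitions apply to series in several variables $t_i$. They commute with replacing each $t_i$ by a nonconstant monomial times a power of $\L$.

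The Adams operations are defined by $t\,\partial_t\sigma_t(a)/\sigma_t(a)=\sum_{m>0}\psi_m(a)t^m$. They are additive and fix the integers. From $\psi_m(\L a)=\L^m\psi_m(a)$ one gets $\psi_m(f(\L)a)=f(\L^m)\psi_m(a)$ for every $f(\L)\in\Z[\L^{\pm1},(\L^i-1)^{-1}:i>0]$.

\begin{lemma}\label{lem:Exp}
Let $(R,w)$ be either $(\cM,\L)$ or $(\cK[u^{\pm1}],u)$.
\begin{enumerate}
\item For $a_n\in R$, modulo $(w-1)^2$ one has
\[
\Exp\Bigl((w-1)\sum_{n>0} a_nt^n\Bigr)\equiv1+(w-1)\sum_{m,n>0}\psi_m(a_n)t^{mn}.
\]
\item Let $k\in\{1,2\}$. Two series in $1+tR[[t]]$ are congruent modulo $(w-1)^k$ if and only if their images under $\Log$ are.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows by expanding $\sigma_t((w-1)a)=\sigma_{wt}(a)/\sigma_t(a)$ at $w=1$. Since $\psi_m((w-1)a)=(w^m-1)\psi_m(a)$, it shows that $f\equiv0$ implies $\Exp f\equiv1$ modulo $(w-1)^k$. Conversely, if $f_n$ is the first coefficient of $f$ not divisible by $(w-1)^k$, then the coefficient of $t^n$ in $\Exp f$ is congruent to $f_n$. This proves (2).
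\end{proof}

\subsection{Varieties with a potential}
For a regular function $f$ on a variety $Y$, set
\[
[Y,f]=[f^{-1}(0)]-[f^{-1}(1)].
\]
This is additive in $Y$, and $[Y,0]=[Y]$. We call $(Y,f)$ \emph{homogeneous} if $\Gm$ acts on $Y$ with $f(\lambda y)=\lambda f(y)$.

\begin{lemma}\label{lem:pot}
\begin{enumerate}
\item If $Y\to B$ is a vector bundle and $f$ is affine-linear and nonconstant on every fibre, then $[Y,f]=0$.
\item If a torus $T$ acts on $Y$ preserving $f$, then $[Y,f]\equiv[Y^T,f]$ modulo $\L-1$ in $\cM$.
\item For homogeneous pairs one has $[Y\times Y',f+f']=[Y,f]\,[Y',f']$ and $[\Sym^mY,\sum f]=\sigma^m[Y,f]$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), both level sets are affine bundles of the same rank over $B$.

For (2) we may assume $T=\Gm$. A variety on which $\Gm$ acts without fixed points is stratified by products $Y'\times\Gm$, by the generic slice theorem \cite{Tho} and noetherian induction.

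For (3), give $K_0(\Var_{\A^1})$ the product and the symmetric powers induced by addition on $\A^1$, as in \cite[\S2.3]{Ric}. Let $I$ be the subgroup generated by the projections $Y\times\A^1\to\A^1$. It is an ideal, and it is killed by the additive map $[Y\xrightarrow{f}\A^1]\mapsto[Y,f]$. For $m>0$, translation trivialises the sum map $\Sym^m(Y\times\A^1)\to\A^1$. Hence $\sigma^m(I)\subset I$, and the $\sigma^m$ descend to the quotient by $I$. If $(Y,f)$ is homogeneous, then $Y\setminus f^{-1}(0)\cong f^{-1}(1)\times\Gm$. So modulo $I$ the class of $f$ is the element $[Y,f]$ placed over $0\in\A^1$. Both formulas follow.
\end{proof}

We need the geometric description of the power structure \cite{GLM1} in the presence of potentials. A general theory is developed in \cite{Bil}; we include a proof of the case we use.

Let $B$ be a variety and $Y=(Y_i,f_i)_i$ a family of homogeneous pairs. For a finitely supported tuple $\mathbf a=(a_i)$ of natural numbers, let $\Conf_{\mathbf a}(B;Y)$ parameterise subsets of $B$ with $|\mathbf a|=\sum a_i$ elements, of which $a_i$ are labelled by points of $Y_i$. Let $F$ be the sum of the values of the $f_i$ on the labels.

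\begin{lemma}\label{lem:conf}
One has $\sum_{\mathbf a}\,[\Conf_{\mathbf a}(B;Y),F]\,\mathbf t^{\mathbf a}=\bigl(1+\sum_i[Y_i,f_i]\,t_i\bigr)^{[B]}$.
\end{lemma}

\begin{proof}
Denote the two sides by $\Gamma(Y;\mathbf t)$ and $\Pi(Y;\mathbf t)$. Let $SY$ be the family of homogeneous pairs $\prod_i\Sym^{m_i}Y_i$, indexed by $\mathbf m\neq0$, and substitute $\mathbf t^{\mathbf m}$ for its $\mathbf m$-th variable. Then
\[
\Gamma(SY;\mathbf t^{\mathbf m})=\prod_i\sigma_{t_i}\bigl([B]\,[Y_i,f_i]\bigr)=\Pi(SY;\mathbf t^{\mathbf m}).
\]
The first equality is obtained by grouping the points of an element of $\prod_i\Sym^{a_i}(B\times Y_i)$ according to their images in $B$. The second is the definition of the power structure. Both use Lemma \ref{lem:pot}(3). At either end, the coefficient of $\mathbf t^{\mathbf a}$ is the $\mathbf a$-th coefficient for the family $Y$, plus coefficients for the family $SY$ indexed by tuples with sum less than $|\mathbf a|$. The same tuples occur at both ends. We conclude by induction on $|\mathbf a|$, for all families at once.
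\end{proof}

\section{From the virtual motive to the motive}\label{sec:wall}

In this section the rank $r>0$ is fixed.

\subsection{Triples of rational depth}
Let $V=\bigoplus_{\theta\in\Q/\Z}V_\theta$ be a finite-dimensional graded vector space, and let $G=\prod_\theta\GL(V_\theta)$. For $a\in\Q$, let $\fg_a\subset\End V$ be the space of endomorphisms of degree $a$ modulo $\Z$. The trace pairs $\fg_a$ and $\fg_{-a}$ perfectly. For a rational number $c\geq0$, write
\[
d_V[0,c]=\sum_{0\leq a\leq c}\dim\fg_a,\qquad d_V(0,c)=\sum_{0<a<c}\dim\fg_a .
\]
A \emph{triple of depth $c$} on $V$ consists of formal series
\[
x=\sum_{a\geq0}x_as^a,\qquad y=\sum_{a\geq0}y_as^a,\qquad z=\sum_{a\geq0}z_as^a,
\qquad x_a,y_a\in\fg_a,\quad z_a\in\fg_{a-c}.
\]
Its \emph{potential} $W$ is the coefficient of $s^c$ in $\tr(x[y,z])$. A \emph{framing} is an $r$-tuple $v\in V_0^{\oplus r}$ which generates $V$ under the leading terms $x_0,y_0,z_0$.

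Only the coefficients with $a\leq c$ affect $W$. Retain these, and let $\cT_c(V)$ be the variety of framed triples. It is open in the vector space of all $(x,y,z,v)$, whose dimension we call $D$.

\begin{definition}
We set
\begin{equation}\label{eq:A}
\sA_c(V)=\L^{\dim G+d_V[0,c]-D}\,\frac{[\cT_c(V),W]}{[G]},\qquad\quad
\sA_c(t)=\sum_V\sA_c(V)\,t^{\dim V},
\end{equation}
the sum being over isomorphism classes of graded spaces.
\end{definition}

Retaining finitely many further matrix entries multiplies $\cT_c(V)$ by an affine space and does not change $\sA_c(V)$. If $V$ carries a framed triple, it is concentrated in the degrees $-lc$ with $0\leq l<\dim V$. So each coefficient of $\sA_c(t)$ is a finite sum. Scaling $x$ shows that $W$ is homogeneous.

Suppose now that $c>0$. Then $W$ is affine-linear in $(x_c,y_c,z_c)$, with linear part
\begin{equation}\label{eq:linear}
\tr\bigl(x_c[y_0,z_0]+y_c[z_0,x_0]+z_c[x_0,y_0]\bigr).
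\end{equation}
This linear form is zero exactly when $x_0,y_0,z_0$ commute. Hence $W$ descends to the variety $\cS_c(V)$ of framed triples with commuting leading terms, taken modulo $s^c$. The group $G$ acts freely on $\cS_c(V)$, and we put $\cC_c(V)=\cS_c(V)/G$.

Concretely, grade the coordinate ring of $\A^3$ by giving the coordinates degrees $0,0,-c$ in $\Q/\Z$. The \emph{leading part} $(x_0,y_0,z_0,v)$ defines a graded quotient of $\O_{\A^3}^{\oplus r}$, isomorphic to $V$ as a graded space. Such quotients form a closed subvariety of the Quot scheme, and $\cC_c(V)$ is a vector bundle over it, with the higher coefficients as fibre coordinates.

\begin{lemma}\label{lem:commuting}
For $c>0$ one has
\begin{equation}\label{eq:AC}
\sA_c(V)=\L^{-2d_V(0,c)-r\dim V_0}\,[\cC_c(V),W]\ \in\ \cM .
\end{equation}
The equality of \eqref{eq:A} and \eqref{eq:AC} persists if the same $G$-invariant constructible condition on the leading part is imposed in both.
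\end{lemma}

\begin{proof}
By \eqref{eq:linear} and Lemma \ref{lem:pot}(1), the locus where the leading terms do not commute contributes zero. The remaining locus is the product of $\cS_c(V)$ with an affine space of dimension $2\dim\fg_c+\dim\fg_0$. The exponent is found from $D=3d_V[0,c]+r\dim V_0$ and $\dim G=\dim\fg_0$. Finally, $G$-torsors are Zariski locally trivial.
\end{proof}

Let $\cC_c^{\nil}(V)\subset\cC_c(V)$ be the locus where $z_0$ is nilpotent. Using it in \eqref{eq:AC} defines $\sA^{\nil}_c(V)$ and $\sA_c^{\nil}(t)$, for $c>0$.

\subsection{Depths zero and one}

\begin{prop}\label{prop:ends}
One has
\[
\Log\sA_0(t)=\frac{\L^2}{\L-1}\sum_{n>0}(1-\L^{-rn})\,t^n,
\qquad
\Log\sA_1(t)=\sum_{n>0}\L^{3-rn}\,\Omega_{r,n}\,t^n .
\]
\end{prop}

\begin{proof}
In both cases only the spaces $V=V_0=\C^n$ contribute. For $c=1$ there are no coefficients with $0<a<c$, so $\cC_1(\C^n)=\Quot_{\A^3}(\O^{\oplus r},n)$ and $W=0$ on it. The second formula thus follows from \eqref{eq:AC} and \eqref{eq:Ricolfi}.

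The first formula is the calculation of the virtual motives in \cite{BBS,RicVir,CRR}, which we repeat in our normalisation. Let $C_n$ be the variety of commuting pairs of $n\times n$ matrices. The motivic Feit--Fine formula \cite{FF,BM} states that
\[
\mathsf C(t):=\sum_{n\geq0}\frac{[C_n]}{[\GL_n]}\,t^n=\Exp\Bigl(\frac{\L^2}{\L-1}\cdot\frac{t}{1-t}\Bigr).
\]
Lemma \ref{lem:pot}(1) gives $[\End(\C^n)^3,W]=\L^{n^2}[C_n]$. Stratify the space of all $(x_0,y_0,z_0,v)$ by the dimension $k$ of the subspace generated by $v$. On block triangular matrices, $W$ is the sum of the potentials of the diagonal blocks. Hence
\[
\L^{rn+n^2}[C_n]=\sum_{k+l=n}[\Gr(k,n)]\,\L^{3kl}\,[\cT_0(\C^k),W]\,\L^{l^2}[C_l].
\]
Now $[\Gr(k,n)]=[\GL_n]/(\L^{kl}[\GL_k][\GL_l])$ and $\sA_0(\C^k)=\L^{-k^2-rk}[\cT_0(\C^k),W]/[\GL_k]$. So the last identity reads $\mathsf C(t)=\sA_0(t)\,\mathsf C(\L^{-r}t)$.
\end{proof}

\subsection{Moving between two walls}
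Fix $n>0$. An \emph{$n$-wall} is a nonnegative rational number whose denominator, in lowest terms, is at most $n$. Integers have denominator $1$.

Given a graded space $U=U^0\oplus\dots\oplus U^{n-1}$ and $c\in\Q$, let $U(c)$ be the $\Q/\Z$-graded space obtained by placing $U^l$ in degree $-lc$. For $N>0$, set
\[
e_N(U)=\sum_{l>0,\ N\mid l}\dim U^l .
\]

\begin{prop}\label{prop:move}
Let $c_-<c_+$ be consecutive $n$-walls, let $N$ be the denominator of $c_-$, and let $b$ be a rational number with $c_-<b<c_+$. Then, modulo $t^{n+1}$,
\begin{align}
\sA_{c_-}(t)&=\sum_U\L^{-r\,e_N(U)}\,\sA_b(U(b))\,t^{\dim U},\label{eq:left}\\
\sA^{\nil}_{c_+}(t)&=\sum_U\sA_b(U(b))\,t^{\dim U},\label{eq:right}
\end{align}
where $U$ runs over the isomorphism classes of graded spaces as above with $\dim U\leq n$.
\end{prop}

\begin{proof}
Let $c$ be one of $c_-,c_+$, and let $\eta$ be the sign of $b-c$.

\smallskip
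\emph{Step 1: comparing the triples.} Fix $U$ and put $E_i=\bigoplus_l\Hom(U^l,U^{l+i})$ for $|i|<n$. For a triple of depth $c$ on $U(c)$, the entries of each series are indexed by pairs $(m,i)$ with $m\in\Z$, and take values in $E_i$. The $(m,i)$ entry has exponent $m-ic$ in $x$ and $y$, and exponent $m-(i-1)c$ in $z$. It is present when that exponent is nonnegative. In these coordinates $W$ is the sum of the terms of $\tr(x[y,z])$ whose three indices add up to $(0,0)$, an expression independent of $c$. The same description applies at depth $b$. At both depths we retain the entries with $m$ below one large bound.

Let $k$ be an integer with $|k|\leq n$. If $m-kc\neq0$, then $m-kb$ is nonzero of the same sign, because the walls are consecutive. If $m-kc=0$, then $m-kb$ has the sign of $-\eta k$. Therefore the triples of depth $b$ on $U(b)$ are exactly the triples of depth $c$ on $U(c)$ in which the following leading entries vanish:
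\begin{equation}\label{eq:lost}
m=ic,\ \ \eta i>0\quad\text{in $x$ and $y$};\qquad\qquad m=(i-1)c,\ \ \eta(i-1)>0\quad\text{in $z$}.
\end{equation}
Let $p$ and $p'$ be the sums of $\dim E_i$ over the first and the second of these sets of indices.

Filter $U$ by $\Phi^l=U^{\leq l}$ if $\eta=1$, and by $\Phi^l=U^{\geq l}$ if $\eta=-1$. The vanishing of \eqref{eq:lost} says that the leading terms at depth $c$ satisfy
\begin{equation}\label{eq:filtered}
x_0\Phi^l\subset\Phi^l,\qquad y_0\Phi^l\subset\Phi^l,\qquad z_0\Phi^l\subset\Phi^{l+1}.
\end{equation}
The leading terms at depth $b$ are the $(0,0)$ entries of $x,y$ and the $(0,1)$ entry of $z$. These are the maps induced by \eqref{eq:filtered} on the associated graded space.

\smallskip
\emph{Step 2: comparing the normalisations.} Let $G$ and $G'$ be the groups attached to $U(c)$ and $U(b)$, and let $P\subset G$ be the stabiliser of $\Phi$. Then
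\begin{equation}\label{eq:groups}
\dim G-\dim G'=2p,\qquad [P]=\L^p\,[G'].
\end{equation}
The number $d_{U(c)}[0,c]$ is the sum of $\dim E_i$ over the pairs with $m-ic\geq0\geq m-(i+1)c$. When $c$ is replaced by $b$, no pair is gained. The pairs that come to violate the first inequality form the first set in \eqref{eq:lost}. Those that come to violate the second are the negatives of the pairs in the second set. No pair violates both, since $b>0$. As $\dim E_i=\dim E_{-i}$, we obtain
\begin{equation}\label{eq:dims}
d_{U(c)}[0,c]-d_{U(b)}[0,b]=p+p',\qquad D-D'=2p+p'+re.
\end{equation}
Here $D,D'$ are the ambient dimensions at depths $c,b$, and $e=\dim U(c)_0-\dim U^0$.

\smallskip
\emph{Step 3: the wall $c=c_-$.} Here $\eta=1$ and $e=e_N(U)$. Take a point of $\cT_c(V)$ with $\dim V\leq n$. Let $F^l$ be the span of the vectors obtained from $v$ by applying words in $x_0,y_0,z_0$ containing \emph{at most} $l$ letters $z_0$. This is a filtration by graded subspaces satisfying \eqref{eq:filtered}. We have $F^{n-1}=V$, and $F^l/F^{l-1}$ lies in degree $-lc$. Stratify $\cT_c(V)$ by the isomorphism class $U$ of the associated graded space, and identify $V$ with $U(c)$.

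The group $G$ permutes the filtrations of type $U$ transitively. The points with $F=\Phi$ are those for which \eqref{eq:filtered} holds, $v$ lies in $(U^0)^{\oplus r}$, and $v$ generates the associated graded space. Indeed these conditions are clearly necessary, and they imply $F^l=\Phi^l$ by induction on $l$. By Step 1 these points form $\cT_b(U(b))$. So the stratum is the bijective image of $G\times_P\cT_b(U(b))$. By \eqref{eq:groups} and \eqref{eq:dims}, its contribution to \eqref{eq:A} is
\[
\L^{\,2p+(p+p')-(2p+p'+re)-p}\,\sA_b(U(b))=\L^{-re}\,\sA_b(U(b)).
\]
This proves \eqref{eq:left}.

\smallskip
\emph{Step 4: the wall $c=c_+$.} Here $\eta=-1$. Define $F^l$ using words with \emph{at least} $l$ letters $z_0$. When the leading terms commute, $F^l=z_0^lV$. By Lemma \ref{lem:commuting}, $\sA_c^{\nil}(V)$ is thus the contribution to \eqref{eq:A} of the locus $F^n=0$ in $\cT_c(V)$. Stratify this locus by the type $U$ of $F$, as before.

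By descending induction on $l$, we have $F=\Phi$ if and only if \eqref{eq:filtered} holds and the component of $v$ in $(U^0)^{\oplus r}$ generates the associated graded space. The other components of $v\in U(c)_0^{\oplus r}$ are now arbitrary. The stratum is therefore the bijective image of $G\times_P(\cT_b(U(b))\times\A^{re})$. The extra factor cancels $\L^{-re}$, and \eqref{eq:right} follows.
\end{proof}

\subsection{Nonzero eigenvalues on a wall}

\begin{prop}\label{prop:eigen}
Let $c=j/N>0$ be in lowest terms. Then
\[
\sA_c(t)=\sA_c^{\nil}(t)\cdot\sA_j^{\nil}(t^N)^{\L-1}.
\]
\end{prop}

\begin{proof}
We use \eqref{eq:AC}. Only spaces $V$ graded by $\frac1N\Z/\Z$ contribute.

\smallskip
\emph{Step 1: types.} For a point of $\cS_c(V)$, let $\zeta$ be the semisimple part of $z_0$. It is a polynomial in $z_0$, so it commutes with $x_0$ and $y_0$. Conjugation by the operator acting as $e^{2\pi i\theta}$ on $V_\theta$ multiplies $z_0$, and hence $\zeta$, by $e^{-2\pi ic}$. Thus $\zeta\in\fg_{-c}$.

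Let $V=\bigoplus_{\alpha\in\C}V^{(\alpha)}$ be the decomposition into eigenspaces of $\zeta^N$. These are graded. For $\alpha\neq0$, the automorphism $\zeta$ permutes the $N$ graded pieces of $V^{(\alpha)}$ transitively, so they have a common dimension $k_\alpha$. The \emph{type} of the point consists of the isomorphism class of $V^{(0)}$ and the multiset of the nonzero $k_\alpha$. Fix a type, and let $\cS\subset\cS_c(V)$ be the locus of that type.

Write $\fg_a=\fm_a\oplus\fn_a$, where $\fm$ and $\fn$ are the kernel and the image of $\ad\zeta$. Then $[\fm,\fn]\subset\fn$, the spaces $\fm$ and $\fn$ are orthogonal for the trace form, and
\begin{equation}\label{eq:ad}
\ad z_0\colon\fn_a\longrightarrow\fn_{a-c}\quad\text{is bijective.}
\end{equation}
The dimensions of $\fm_a$ and $\fn_a$ depend only on the type. We stratify by locally closed conditions on $z_0$ so that $\zeta$ is a regular function on each stratum; then these spaces form vector bundles. Put $\delta=\sum_{0<a<c}\dim\fn_a$.

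\smallskip
\emph{Step 2: descent to the centraliser.} Let $\cS'\subset\cS$ be the locus where all coefficients of $z$ lie in $\fm$. Let $\cS''\subset\cS'$ be the locus where those of $x$ and $y$ do too. We claim that
\begin{equation}\label{eq:descent}
[\cS,W]=\L^{\delta}\,[\cS',W]=\L^{2\delta}\,[\cS'',W].
\end{equation}

Conjugate the triple of a point of $\cS'$ by $g=1+\sum_{0<a<c}\xi_as^a$, with $\xi_a\in\fn_a$, and leave $v$ unchanged. This preserves $W$ and the leading part. The coefficient of $s^a$ in $gzg^{-1}$ is $z_a+[\xi_a,z_0]$ plus an expression in coefficients of smaller index. By \eqref{eq:ad} and induction on $a$, every point of $\cS$ is obtained from exactly one $g$ and one point of $\cS'$. This gives the first equality.

On $\cS'$, write $x=x^{\fm}+x^{\fn}$ and $y=y^{\fm}+y^{\fn}$. The series $x^{\fn}$ and $y^{\fn}$ have no constant term, and
\[
W(x,y,z)=W(x^{\fm},y^{\fm},z)+\sum_{0<a<c}\tr\bigl(x^{\fn}_{c-a}\,[y^{\fn},z]_a\bigr).
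\]
The last sum is a linear form in $x^{\fn}$. It is zero precisely when $[y^{\fn},z]\equiv0$ modulo $s^c$. Applying \eqref{eq:ad} to the lowest term of $y^{\fn}$, we see that this means $y^{\fn}=0$. Lemma \ref{lem:pot}(1) now gives the second equality.

By \eqref{eq:descent}, the contribution of our type to $\sA_c(V)$ is
\begin{equation}\label{eq:type}
\L^{-2\sum_{0<a<c}\dim\fm_a-r\dim V_0}\;[\cS''/G,W].
\end{equation}

\smallskip
\emph{Step 3: the blocks.} A triple in $\cS''$ is a direct sum of triples on the spaces $V^{(\alpha)}$, and $W$ is the sum of their potentials. The projections onto these spaces are polynomials in $z_0$, so $v$ is a framing if and only if each of its components is one. The block $\alpha=0$ is an arbitrary point of $\cC_c^{\nil}(V^{(0)})$.

For $\alpha\neq0$, put $H=V^{(\alpha)}_0$ and $K=\C[\zeta]/(\zeta^N-\alpha)$. Then $V^{(\alpha)}=K\otimes H$, and the centraliser of $\zeta$ in $\End V^{(\alpha)}$ is $K\otimes\End H$. Fix an integer $j'$ with $jj'\equiv-1$ modulo $N$, so that $\rho=\zeta^{j'}$ is a unit of $K$ of degree $1/N$. The block can be written uniquely as
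\begin{equation}\label{eq:block}
x=x'(\rho s^{1/N}),\qquad y=y'(\rho s^{1/N}),\qquad z=\zeta+N^{-1}\rho^{-j}\,z'(\rho s^{1/N}),
\end{equation}
with $x',y',z'\in\End(H)[s]/(s^j)$. Thus $(x',y',z')$ is a triple of depth $j$ on $H$.

The leading terms of \eqref{eq:block} commute if and only if $x'_0,y'_0,z'_0$ do. The semisimple part of $z_0$ is $\zeta$ if and only if $z_0'$ is nilpotent. A graded subspace stable under $z_0$ is then stable under $\zeta$, so it has the form $K\otimes H'$. Hence the two triples have the same framings. They have the same potential as well: $\zeta$ drops out of the commutator, the powers of $\rho$ cancel in the coefficient of $s^{j/N}$, and $N^{-1}$ compensates for $\dim K=N$. So the blocks with eigenvalue $\alpha$ and $\dim H=k$ correspond bijectively to the points of $Y_k=\cC_j^{\nil}(\C^k)$.

The formulas \eqref{eq:block} are algebraic in $\alpha\in\Gm$. Let $a_k$ be the number of $\alpha\neq0$ with $k_\alpha=k$. Taking direct sums defines a bijective morphism
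\[
\cC_c^{\nil}(V^{(0)})\times\Conf_{\mathbf a}\bigl(\Gm;(Y_k,W)_{k>0}\bigr)\longrightarrow\cS''/G,
\]
compatible with the potentials. The power of $\L$ in \eqref{eq:type} is a product over the blocks. The block $V^{(0)}$ contributes the normalising factor of $\sA_c^{\nil}(V^{(0)})$. A block with $\dim H=k$ contributes $\L^{-2(j-1)k^2-rk}$, which is the normalising factor of $\sA_j^{\nil}(\C^k)$. Now sum over all types, and apply Lemma \ref{lem:pot}(3) and Lemma \ref{lem:conf} with $B=\Gm$ and $t_k=\L^{-2(j-1)k^2-rk}\,t^{Nk}$.
\end{proof}

\subsection{Related work}
Lattices of matrices indexed by a real depth are the filtrations of Moy and Prasad \cite{MP}. Step 2 of the last proof is a motivic form of the descent to a centraliser that is standard in harmonic analysis on $p$-adic Lie algebras. Lemma \ref{lem:commuting} is the principle of stationary phase. Integrals over twisted arcs of quotient stacks were related to BPS invariants by Groechenig, Wyss and Ziegler \cite{GWZ}. We have not seen a variation of the depth used to compare the virtual motive of a critical locus with its ordinary motive.

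\section{Calculations}

\subsection{First order in $\L-1$}\label{sec:L}
Here $r$ is still fixed, and congruences are taken in $\cM$. Let
\[
\mathsf M(t)=\sum_\pi t^{|\pi|}=\Exp\Bigl(\sum_{n>0}nt^n\Bigr)
\]
be MacMahon's function. For a function $f$ on plane partitions, write $\langle f\rangle=\mathsf M(t)^{-1}\sum_\pi f(\pi)t^{|\pi|}$. The \emph{level} of a box of $\pi$ is its third coordinate.

\begin{lemma}\label{lem:fixed}
Let $c>0$. Modulo $\L-1$, both $\sA_c(V)$ and $\sA_c^{\nil}(V)$ are congruent to the number of $r$-tuples of plane partitions which have, for each $\theta\in\Q/\Z$, a total of $\dim V_\theta$ boxes whose level $l$ satisfies $-lc\equiv\theta$. In particular $\sA_c(t)\equiv\sA^{\nil}_c(t)\equiv\mathsf M(t)^r$.
\end{lemma}

\begin{proof}
Write $c=j/N$. Let $\widetilde T=\Gm^3\times\Gm^r\times\Gm$ act on $\cC_c(V)$ as follows. The first factor, with coordinates $\lambda_1,\lambda_2,\lambda_3$, scales $x,y,z$. The second scales the components of $v$. The third, with coordinate $\nu$, multiplies the coefficients of $s^a$ by $\nu^{Na}$. Then $W$ has the primitive weight $\kappa=\lambda_1\lambda_2\lambda_3\nu^j$. We apply Lemma \ref{lem:pot}(2) to the torus $T=\ker\kappa$.

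This torus surjects onto $\Gm^3\times\Gm^r$, and $\nu$ acts trivially on leading parts. So the leading part of a $T$-fixed point is a quotient of $\O^{\oplus r}$ by a direct sum of monomial ideals. It corresponds to an $r$-tuple as in the statement, and its $z_0$ is nilpotent. The fibre of $\cC_c(V)$ over such a quotient is a representation of $\widetilde T$ on which the exponents of $\nu$ lie strictly between $0$ and $j$. None of its weights is a power of $\kappa$, so only the origin is fixed by $T$. Since $W=0$ at the origin, each $r$-tuple contributes $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix $n$, and work modulo $t^{n+1}$ and $(\L-1)^2$. Let $c_-<b<c_+$ and $N$ be as in Proposition \ref{prop:move}. Let $e_N(\pi)$ count the boxes of $\pi$ whose level is a positive multiple of $N$.

The degrees $-lb$ with $0\leq l<n$ are distinct in $\Q/\Z$. By Lemma \ref{lem:fixed}, the class $\sA_b(U(b))$ modulo $\L-1$ therefore counts the $r$-tuples with $\dim U^l$ boxes at level $l$, for every $l$. Subtract \eqref{eq:left} from \eqref{eq:right} and use $1-\L^{-re}\equiv re(\L-1)$. This gives
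\[
\sA_{c_+}^{\nil}-\sA_{c_-}\equiv r(\L-1)\sum_{\pi_1,\dots,\pi_r}\Bigl(\sum_ie_N(\pi_i)\Bigr)t^{\sum|\pi_i|}
=r^2(\L-1)\,\mathsf M(t)^r\langle e_N\rangle .
\]
In particular $\sA_{c_-}\equiv\mathsf M(t)^r$ modulo $\L-1$, also when $c_-=0$. Hence
\begin{equation}\label{eq:step1}
\sA_{c_+}^{\nil}\equiv\sA_{c_-}\cdot\bigl(1+r^2(\L-1)\langle e_N\rangle\bigr).
\end{equation}
If $c>0$ has denominator $N$, then Proposition \ref{prop:eigen} and Lemmas \ref{lem:fixed} and \ref{lem:Exp} give
\begin{equation}\label{eq:step2}
\Log\sA_c\equiv\Log\sA_c^{\nil}+r(\L-1)\sum_{k>0}k\,t^{Nk}.
\end{equation}

We now pass from $0$ to $1$ through the $n$-walls, applying \eqref{eq:step1} and \eqref{eq:step2} alternately. For each $N\leq n$ there are $\varphi(N)$ walls of denominator $N$ in $[0,1)$, and equally many in $(0,1]$. Since $\sum_{N\mid l}\varphi(N)=l$, we have $\sum_N\varphi(N)e_N(\pi)=\hgt(\pi)$. So the factors in \eqref{eq:step1} multiply to
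\[
1+r^2(\L-1)\langle\hgt\rangle\equiv\Exp\Bigl(r^2(\L-1)\sum_{k>0}h_kt^k\Bigr),
\]
by \eqref{eq:gh} and Lemma \ref{lem:Exp}(1). The corrections in \eqref{eq:step2} add $r(\L-1)\sum_{N\mid n}\varphi(N)\,n/N=r(\L-1)(g_n+n)$ to the coefficient of $t^n$. Comparing the coefficients of $t^n$ in the two series of Proposition \ref{prop:ends}, we find
\[
\L^{3-rn}\,\Omega_{r,n}\equiv\L^{2-rn}\,[\P^{rn-1}]+(\L-1)\bigl(r^2h_n+rg_n+rn\bigr).
\]
It remains to multiply by $\L^{rn-3}$ and to use $\L^{-1}[\P^{rn-1}]\equiv rn+(\L-1)\bigl(\binom{rn}2-rn\bigr)$.
\end{proof}

\begin{example}
One has $\sum_\pi\hgt(\pi)t^{|\pi|}=t^2+5t^3+19t^4+52t^5+\cdots$. For $n=1,\dots,5$ this gives
\[
h_n=0,\,1,\,4,\,11,\,22,\qquad\text{while}\qquad g_n=0,\,1,\,2,\,4,\,4 .
\]
For $r=3$ and $n=1,\dots,4$, the coefficient of $\L-1$ in Theorem \ref{thm1} is $3,27,78,177$. If $E$ has rank $3$ on $\P^3$, we obtain
\[
[\Quot_{\P^3}(E,4)]\equiv4017+44094\,(\L-1)\pmod{(\L-1)^2}.
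\]
These two numbers are the value and the derivative at $\L=1$ of the polynomial of degree $20$ found by stratification in \cite{GMMR}.
\end{example}

\subsection{First order in $u-1$}\label{sec:u}
We now let $r$ vary. Whether $v$ is a framing depends only on the linear span of its components. The $r$-tuples spanning a given space of dimension $k$ have class $\prod_{i=0}^{k-1}(\L^r-\L^i)$. Stratifying by the span, we see that for $V\neq0$ the classes $\sA_c(V)$ and $\sA_c^{\nil}(V)$ are the values at $u=\L^r$ of elements of $(u-1)\,\cK[u^{\pm1}]$. We use the same symbols for these elements.

In the same way, $[\Quot_{\A^3}(\O^{\oplus r},n)]$ is a polynomial in $u=\L^r$. Taking $\Log$ shows that the polynomials $\Omega_n(u)$ of the Introduction exist. Propositions \ref{prop:ends}, \ref{prop:move} and \ref{prop:eigen} hold for every $r$, so they hold over $\cK[u^{\pm1}]$ with $u$ in place of $\L^r$.

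By Lemma \ref{lem:Exp}, there are unique $a_n(c)\in\cK$ such that
\[
\Log\sA_c(t)\equiv(u-1)\,\frac{\L^2}{\L-1}\sum_{n>0}a_n(c)\,t^n\pmod{(u-1)^2}.
\]
For $c>0$, define $a_n^{\nil}(c)$ from $\sA_c^{\nil}$ in the same way. Proposition \ref{prop:eigen} involves depths larger than $1$, so we solve for all depths together.

\begin{theorem}\label{thm:alldepths}
For every $n>0$ and every $n$-wall $c$, one has
\[
a_n(c)=\sum_{e\mid n}\varphi(n/e)\,\L^{\lfloor ec\rfloor},
\qquad\text{and, if $c>0$,}\qquad
a_n^{\nil}(c)=\sum_{e\mid n}\varphi(n/e)\,\L^{\lceil ec\rceil-1}.
\]
\end{theorem}

\begin{proof}
The following relations hold.
\begin{enumerate}
\item[(a)] $a_n(0)=n$.
\item[(b)] $a_n^{\nil}(c_+)=a_n(c_-)$ for consecutive $n$-walls $c_-<c_+$.
\item[(c)] For $c=j/N>0$ in lowest terms, $a_n(c)-a_n^{\nil}(c)$ equals $(\L-1)\,a^{\nil}_{n/N}(j)$ if $N\mid n$, and is zero otherwise.
\end{enumerate}
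Indeed, (a) comes from Proposition \ref{prop:ends} and (c) from Proposition \ref{prop:eigen}. For (b), the difference between \eqref{eq:right} and \eqref{eq:left} is a sum of terms $(1-u^{-e_N(U)})\,\sA_b(U(b))\,t^{\dim U}$ with $U\neq0$. Each is divisible by $(u-1)^2$, and Lemma \ref{lem:Exp}(2) applies.

These relations determine all the classes in the statement, by induction on $n$ and, for fixed $n$, on the wall. It is therefore enough to check that the proposed formulas satisfy them. For (a) we use $\sum_{e\mid n}\varphi(n/e)=n$. For (b), no multiple of $1/e$ lies strictly between $c_-$ and $c_+$ when $e\leq n$, so $\lceil ec_+\rceil-1=\lfloor ec_-\rfloor$. For (c), the exponents $\lfloor ec\rfloor$ and $\lceil ec\rceil-1$ differ only when $e=Ne'$ is a multiple of $N$. The two sums thus agree if $N\nmid n$. If $N\mid n$, their difference is
\[
(\L-1)\sum_{e'\mid n/N}\varphi\Bigl(\frac{n}{Ne'}\Bigr)\L^{e'j-1},
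\]
which is $\L-1$ times the proposed value of $a_{n/N}^{\nil}(j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Theorem \ref{thm:alldepths} gives $a_n(1)=\L\,\omega_n(\L)$. By Proposition \ref{prop:ends}, the coefficient of $t^n$ in $\Log\sA_1$ is $\L^3u^{-n}\Omega_n(u)$. The congruence follows, because $u^n(u-1)\equiv u-1$ modulo $(u-1)^2$.
\end{proof}

Let $\mathcal N_{n,k}$ be the variety of commuting triples of nilpotent $n\times n$ matrices whose images span a subspace of codimension $k$. These are the module structures on $\C^n$ over $\C[[x,y,z]]$ with minimal number of generators $k$.

\begin{corollary}\label{cor:triples}
For every $n>0$, the following holds in $\cK$:
\[
\sum_{k=1}^n(1-\L)(1-\L^2)\cdots(1-\L^{k-1})\,\frac{[\mathcal N_{n,k}]}{[\GL_n]}
=\sum_{m\mid n}\frac{\omega_{n/m}(\L^m)}{\L^m-1}.
\]
\end{corollary}

\begin{proof}
The series $\Exp(\sum_n\Omega_{r,n}t^n)$ is the generating function of the punctual Quot schemes \cite{Ric}. By Nakayama's lemma, its $n$-th coefficient is
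\[
\sum_k\frac{[\mathcal N_{n,k}]}{[\GL_n]}\;u^{n-k}\prod_{i=0}^{k-1}(u-\L^i),\qquad u=\L^r .
\]
Differentiate at $u=1$, using Theorem \ref{thm2} and Lemma \ref{lem:Exp}(1).
\end{proof}

\begin{example}
For $n=3$ the three strata can be computed directly, and the corollary becomes
\[
\frac{\L^4+\L^3+2\L^2+\L+1}{\L^2(\L-1)}-\frac{\L^4+\L^2+1}{\L^3(\L-1)}+\frac{1}{\L^3(\L^3-1)}
=\frac{\L^2+2}{\L-1}+\frac1{\L^3-1}.
\]
\end{example}

\begin{remark}
The term $k=1$ is $[\Hilb^n(\A^3)_0]/(\L^{n-1}(\L-1))$, where $\Hilb^n(\A^3)_0$ is the punctual Hilbert scheme. Its dimension grows at least like $n^{4/3}$ by \cite{Iar}, whereas the right hand side has degree $n-2$. All the contributions of larger dimension cancel.
\end{remark}

\subsection{Joyce's invariants}\label{sec:Joyce}
Let $H$ be the motivic Hall algebra, with rational coefficients, of zero-dimensional sheaves on $X$ \cite{Joy,Bri}. It is spanned by stacks over $\coprod_n\Coh^n(X)$, where $\Coh^n(X)$ is the stack of sheaves of length $n$. Its product $*$ is given by extensions, the subsheaf being written first. Let $\int\colon H\to\cK\otimes\Q$ be the $\cK$-linear map sending a stack to its class. Let $\Delta(t)=\sum_{n\geq0}[\Coh^n(X)]\,t^n\in H[[t]]$. Then, by definition,
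\[
\sum_{n>0}\mathsf J_n(X)\,t^n=\int\log\Delta(t).
\]

\begin{proof}[Proof of Theorem \ref{thm3}]
We use two standard facts, for which see also Stoppa and Thomas \cite{ST}.

The first is that $\int a*b=\int b*a$. Indeed, the stack of extensions of $F$ by $F'$ is $[\Ext^1(F,F')/\Hom(F,F')]$. On a stratum of pairs $(F,F')$ where the two dimensions are constant, forming extensions therefore multiplies the class by $\L^{\beta(F,F')}$, where $\beta=\dim\Ext^1-\dim\Hom$; see \cite[\S6]{Bri}. For sheaves of finite length on a smooth threefold, $\chi(F,F')=0$ and $\Ext^i(F,F')\cong\Ext^{3-i}(F',F)^\vee$. Hence $\beta$ is symmetric.

The second is that
\[
\Delta(\L^rt)=\Bigl(\sum_{n\geq0}\,[\Quot_X(\O^{\oplus r},n)\to\Coh^n(X)]\,t^n\Bigr)*\Delta(t).
\]
This holds because the maps $\O^{\oplus r}\to F$ form a vector bundle of rank $rn$ over $\Coh^n(X)$, which can be stratified by the length of the image.

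From the second fact and \eqref{eq:Ricolfi} we obtain
\[
\int\Delta(ut)*\Delta(t)^{-1}=\Exp\Bigl([X]\sum_{n>0}\Omega_n(u)\,t^n\Bigr),
\]
first for all $u=\L^r$, and then as an identity of polynomials in $u$ in each degree. Differentiate at $u=1$. The left hand side gives $\int t\Delta'(t)*\Delta(t)^{-1}$. By the first fact, applied to each power of $\Delta-1$ in the logarithmic series, this equals
\[
t\,\partial_t\int\log\Delta(t)=\sum_{n>0}n\,\mathsf J_n(X)\,t^n .
\]
By Theorem \ref{thm2} and Lemma \ref{lem:Exp}(1), the right hand side gives
\[
\sum_{m,k>0}\psi_m\Bigl(\frac{[X]\,\omega_k(\L)}{\L-1}\Bigr)t^{mk}
=\sum_{m,k>0}\psi_m([X])\,\frac{\omega_k(\L^m)}{\L^m-1}\,t^{mk}.
\]
Comparing the coefficients of $t^n$ completes the proof.
\end{proof}

\section{An open problem}\label{sec:open}

Propositions \ref{prop:move} and \ref{prop:eigen} are exact. They fall short of a closed recursion for $\Omega_{r,n}$ only because of the weight $\L^{-r\,e_N(U)}$ in \eqref{eq:left}. To push Theorem \ref{thm1} one order further, it would be enough to know the sums
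\[
\sum_Ue_N(U)\,\sA_b(U(b))\,t^{\dim U}
\]
modulo $(\L-1)^2$. The fixed points in Lemma \ref{lem:fixed} do not suffice for this, since one-dimensional torus orbits now contribute.

\begin{question}
In dimension three, is $\Omega_{r,n}$ congruent to a polynomial in $\L$ modulo $(\L-1)^3$, for all $r$ and $n$?
\end{question}

\end{document}
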